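# Weighted deformations of the bordered knot algebras $\mathcal C(m,k)$ for all $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó constructed a weighted $A_\infty$ deformation of the bordered knot algebra $\mathcal C(m,k)$ for $k=1$ by counting planar graphs. We construct such a deformation for every $k$, over $\mathbb Z$. Its operations are finite signed counts of explicitly labelled planar trees. We also classify all graded weighted deformations over any commutative ring. They are determined up to isomorphism by $m+1$ structure constants, and all values of these constants occur.

## 1. Introduction

Fix $1\le k\le m-2$ and put $r=m-k\ge2$. The omitted cases are elementary: $\mathcal C(m,0)$ is the ground ring, and $\mathcal C(m,m-1)=\mathbb Z[U_1,\dots,U_m]/(U_1\cdots U_m)$ deforms to the polynomial ring with central curvature.

Write $[m]=\{1,\dots,m\}$, and let $1_J$ be the indicator vector of $J\subset[m]$. Put $e_i=1_{\{i\}}$ and $\mathbf 1=1_{[m]}$. A statement in square brackets denotes $1$ if it is true and $0$ otherwise.

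Let $\mathcal C=\mathcal C(m,k)$ be the algebra of [OS1, OS2] over a commutative ring $\Bbbk$, recalled in §2, and let $\mathcal I$ be its idempotent subring. The algebra has a *shadow* grading by $\frac12\mathbb Z^m$. Put $\mathcal C$ in degree $0$, and give $t$ degree $2r-2$ and shadow $\mathbf 1$.

A **weighted structure** on $\mathcal C[t]$ is a family of $\mathcal I[t]$-bimodule maps $\mu^w_n:\mathcal C[t]^{\otimes n}\to\mathcal C[t]$, for $n\ge0$ and $w\in\mathbb N^m$, with tensor products over $\mathcal I[t]$, such that:

* $\mu^w_n$ raises degree by $n-2+2|w|$ and shadow by $w$, where $|w|=\sum w_i$;
* $\mu^0_2$ is the product, and every other operation vanishes when an input is $1$;
* $\mu\circ\mu=0$, where for any family $G$ we set
$$(G\circ\mu)^w_n(a_1,\dots,a_n)=\sum_{l,\,j,\;w'+w''=w}(-1)^l\,G^{w'}_{n-j+1}\big(a_1,\dots,a_l,\mu^{w''}_j(a_{l+1},\dots,a_{l+j}),\dots,a_n\big).$$

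Operations of odd arity vanish by degree, so these are the signs of [OS4, §6].

An **isomorphism** from $\mu$ to $\mu'$ is a strictly unital, $\mathcal I[t]$-linear weighted $A_\infty$ morphism $(f^w_n)$ with $f^0_1=\mathrm{id}$, where $f^w_n$ raises degree by $n-1+2|w|$ and shadow by $w$.

### Previous results

* For $k=1$, Ozsváth and Szabó [OS4, Theorems 5.1 and 6.1] construct a weighted structure over $\mathbb F_2$ and over $\mathbb Z$ by counting planar graphs.
* For general $k$, they prove over $\mathbb F_2$ that the homology of the pong algebra $\mathcal P(m,m-k-1)$ is $\mathcal C[t]$. They characterize its *unweighted* $A_\infty$ structure by the gradings, $t$-linearity and a nontrivial $\mu_{2r}$ [OS2, Theorem 1.1]. The proof uses holomorphic curves, and they note that lifting that part to $\mathbb Z$ would require more work. One can add central curvature to the pong algebra, but this alone gives neither explicit weighted operations on $\mathcal C[t]$ nor their uniqueness.
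* Related constructions and uniqueness theorems exist for the torus algebra [LOT], star algebras [K1, K2] and gentle algebras [BK]. These concern arcs on a surface, which is the analogue of $k=1$.

### New results

Let $I_*$ be the idempotent of the subset $\{r,\dots,m-1\}$. Consider the following sequence of length $2r$, starting and ending at $I_*$:
$$\mathbf a=(L_r,\dots,L_2,\;U_1,\;R_2,\dots,R_r,\;U_{r+1}\cdots U_m).$$

**Theorem A.** For all $1\le k\le m-2$, the planar tree count (8) defines a weighted structure on $\mathcal C(m,k)[t]$ over $\mathbb Z$. It satisfies $\mu_0^{e_i}=U_i$ and $\mu^0_{2r}(\mathbf a)=tI_*$.

**Theorem B.** Over any commutative ring $\Bbbk$, every weighted structure satisfies
$$\mu_0^{e_i}=c_iU_i,\qquad \mu^0_{2r}(\mathbf a)=\kappa\, tI_*$$
for unique $c_i,\kappa\in\Bbbk$. The map $\mu\mapsto(\kappa,c_1,\dots,c_m)$ is a bijection from isomorphism classes of weighted structures to $\Bbbk^{m+1}$.

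For $k=1$, the structure of [OS4] has all constants equal to $1$, so it is isomorphic to ours over $\mathbb Z$. We do not claim that the two counts agree term by term. For every $k$, the unweighted part of our structure, reduced mod 2, is the homology of the pong algebra, by [OS2, Theorem 1.1]. Our proofs are algebraic and do not rely on either theorem.

The model in §4 is a signed affine type $A$ analogue of the pong algebra. It is closely related to the asteroids algebra of [OS3, §7] and the cylindrical strands algebras of [MR]. We use the standard methods of algebraic Morse theory [S], homotopy transfer [KS], and Hochschild obstruction theory as in [LOT]. The main new ingredients are the explicit matching in §4 and the vanishing theorem in §6.

## 2. The algebra

Call the elements of $[m]$ *walls*. A *state* is a nondecreasing surjection $x:[m]\to[r]$, and $x(i)$ is the *colour* of wall $i$. States correspond to $k$-subsets of $[m-1]$ by $x\mapsto\{p:x(p)=x(p+1)\}$.

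Put $\delta(x,y)_i=\frac12|x(i)-y(i)|$. A *label* is a triple $\ell=(x,y,u)$ with $u\in\delta(x,y)+\mathbb N^m$. Its shadow is $u$. Labels form a basis of an algebra $\mathcal C_0$ with
$$(x,y,u)(y,y',u')=(x,y',u+u'),$$
and with non-composable products zero.

A label is *alive* if $u$ vanishes at some wall of each colour of $x$. Since $x=y$ wherever $u=0$, one may equally use the colours of $y$. The other labels span an ideal, and $\mathcal C$ is the quotient. Its idempotents are $I_x=(x,x,0)$, and $U_i=\sum_x(x,x,e_i)$. The elements $L_i$ and $R_i$ have shadow $\frac12e_i$; they respectively lower and raise the colour of wall $i$.

This agrees with [OS2, §3]. The weight vector of $x$ used there is $v^x_i=k-i+x(i)$, so labels are the monomials before relations are imposed. By [OS1, Proposition 3.7], a monomial vanishes exactly when $x,y$ are "too far", or when it is divisible by the product of the $U_i$ over a "generating interval". In our notation, "too far" means that some $x^{-1}(j)\cap y^{-1}(j)$ is empty. Otherwise these $r$ intersections are the generating intervals.

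## 3. Affine permutations

In §§3–5 we work over $\mathbb Z$. Standard facts about Coxeter groups can be found in [BB, Chapters 2, 3 and §8.3].

Let $W$ be the group of bijections $f$ of $\mathbb Z+\frac12$ with $f(\xi+r)=f(\xi)+r$ and $\sum_{0<\xi<r}(f(\xi)-\xi)=0$. **The product $fg$ means first $f$, then $g$.** The Coxeter generator $s_a$, for $a\in\mathbb Z/r$, exchanges $a\pm\frac12$ periodically. Write $|f|$ for length, and put $W_0=\langle s_1,\dots,s_{r-1}\rangle$.

A *root translation* moves one residue class by $+r$, another by $-r$, and fixes the rest. Let $\tau$ be the one moving $-\frac12$ by $+r$ and $\frac12$ by $-r$.

### 3.1 Rank functions

For integers $a,b$ put
$$\rho^+_{ab}(f)=\#\{\xi<a:f(\xi)>b\},\qquad \rho^-_{ab}(f)=\#\{\xi>a:f(\xi)<b\},\qquad \rho_{ab}=\min(\rho^+_{ab},\rho^-_{ab}).$$
Then $\rho^+_{ab}-\rho^-_{ab}=a-b$ and $\rho_{a+r,b+r}=\rho_{ab}$. We use three facts.

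**(R1)** The number $\rho_{ab}(f)+\frac12|a-b|$ is half the size of the symmetric difference of $f(\{\xi<a\})$ and $\{\xi<b\}$. Hence it satisfies the triangle inequality under composition. It is unchanged by $f\mapsto s_cf$ if $c\not\equiv a$, and by $f\mapsto fs_c$ if $c\not\equiv b$.

**(R2)** Deleting a letter from a reduced word does not increase $\rho_{ab}$. Indeed, it exchanges the values of an inverted pair, periodically.

**(R3)** The following inequalities hold:
$$\rho_{ab'}\le\rho_{a-1,b}+[b'\ge a]\qquad\text{if } a-1\le b\le b',\tag{1}$$
$$\rho_{ab'}\le\rho_{a+1,b}+[b'\le a]\qquad\text{if } a+1\ge b\ge b',\tag{2}$$
$$\rho_{ab}\le\rho_{aa}\le\rho_{a,a+1}+1.\tag{3}$$
For (1), note that $\rho^+_{ab'}\le\rho^+_{a-1,b}+1=\rho_{a-1,b}+1$ and $\rho_{ab'}=\rho^+_{ab'}-[b'<a]$. Inequality (2) is its mirror image, and (3) is immediate from the definitions.

Put $X_d=\{f\in W:\rho_{aa}(f)\le d\text{ for all }a\}$.

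**Lemma 1.** Every $f\in X_d$ has $|f|\le(2r-2)d$. The $d$-th power of a root translation lies in $X_d$ and has this length.

*Proof.* Let $\alpha(\xi)$ and $\alpha'(\xi)$ count the inversions of $f$ in which $\xi$ is the left and the right member, respectively. Summing over $0<\xi<r$, we have
$$|f|=\sum\alpha=\sum\alpha',\qquad \alpha(\xi)-\alpha'(\xi)=f(\xi)-\xi,\qquad \sum|f(\xi)-\xi|=2\sum_{a=1}^r\rho_{aa}(f).$$
Therefore
$$|f|=\sum_\xi\min(\alpha(\xi),\alpha'(\xi))+\sum_{a=1}^r\rho_{aa}(f).$$
Each minimum equals $\rho_{\xi-1/2,\,f(\xi)-1/2}(f)$, which is at most $d$ by (3). It vanishes at a point of largest displacement and at a point of smallest displacement. These lie in different residue classes if $f\ne1$. Thus $|f|\le(r-2)d+rd$.

For the $d$-th power of a root translation, every $\rho_{aa}$ equals $d$, and $\alpha=\alpha'=d$ on the $r-2$ remaining classes. ∎

### 3.2 The signed nil-Coxeter algebra

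Let $N$ be the ring with generators $T_a$ of degree $1$, for $a\in\mathbb Z/r$, and relations
$$T_a^2=0,\qquad T_aT_b=-T_bT_a\quad(b\ne a,a\pm1),\qquad T_aT_{a+1}T_a=T_{a+1}T_aT_{a+1}\quad(\text{if }r\ge3).$$
Let $T_f$ be the product along the lexicographically first reduced word of $f$. By Tits's word theorem, every reduced word gives $\pm T_f$ and every non-reduced word gives $0$.

The $T_f$ form a basis, by the Clifford algebra argument familiar from spin Hecke algebras. Take the rational Clifford algebra with $\gamma_a^2=1$ and, for $a\neq b$, with $\gamma_a\gamma_b+\gamma_b\gamma_a=-[b=a\pm1]$. Its generators are invertible and satisfy the last two relations. Send $T_a$ to the tensor product of $\gamma_a$ with the corresponding generator of the ordinary nil-Coxeter algebra. The $T_f$ then have linearly independent images.

The rule $\partial T_a=1$ respects the relations and makes $N$ a dg ring. For homogeneous $y$, write $\bar y=(-1)^{\deg y}y$.

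For integers $p,q$ with $1\le q-p\le r$, define
$$A_{qp}=(-1)^{\binom{q-p}2}T_{p+1}T_{p+2}\cdots T_{q-1},\qquad B_{pq}=(-1)^{\binom{q-p}2}T_{q-1}T_{q-2}\cdots T_{p+1}.$$
After one letter is deleted, each letter before it anticommutes with each letter after it. Using $\binom{i+j}2=\binom i2+\binom j2+ij$, we get
$$\partial A_{qp}+\sum_{p<l<q}\bar A_{ql}A_{lp}=0,\qquad \partial B_{pq}+\sum_{p<l<q}\bar B_{pl}B_{lq}=0.\tag{4}$$
Set
$$\omega=\sum_{l=0}^{r-1}\bar A_{rl}A_{l,-1},\qquad\omega'=\sum_{l=1}^{r}\bar B_{0l}B_{l,r+1},\qquad\Omega=\omega\omega'.$$

**Lemma 2.** The elements $\omega$ and $\omega'$ are cycles. The element $\Omega$ is a central cycle, and $\Omega=\sum\pm T_{\tau'}$, summed over all root translations $\tau'$.

*Proof.* The first claim follows from (4).

Put $C_a=T_aT_{a+1}\cdots T_{a+r-2}$. Comparing the signs of consecutive summands gives $\omega=\pm\sum_{a\in\mathbb Z/r}(-1)^{a(r-1)}C_a$. The relations give
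$$T_bC_b=0=C_{b+1}T_{b-1},\qquad T_bC_{b+1}=C_bT_{b-1},$$
and $T_bC_a=(-1)^{r-1}C_aT_{b-1}$ for $a\ne b,b+1$. Hence $T_b\omega=(-1)^{r-1}\omega T_{b-1}$. The automorphism $T_a\mapsto T_{-a}$ sends $\omega$ to $\omega'$, so $T_b\omega'=(-1)^{r-1}\omega'T_{b+1}$. Thus $\Omega$ is central.

A term of $\omega$ moves one class by $r-1$ and all others by $-1$. A term of $\omega'$ does the opposite. Their composite is either the identity, in which case the product in $N$ is zero, or a root translation. Each root translation arises once, and the word is then reduced by Lemma 1. ∎

## 4. A dg model and its matching

For a label $\ell=(x,y,u)$, put $\nu=u-\delta(x,y)\in\mathbb N^m$ and
$$X(\ell)=\{f\in W:\rho_{x(i),y(i)}(f)\le\nu_i\text{ for every wall }i\}.$$
By (R1) and (R2), the elements $[\ell,f]=\ell\otimes T_f$ with $f\in X(\ell)$ span a dg subring $P\subset\mathcal C_0\otimes N$. It contains the central cycles $U_i=U_i\otimes1$ and $U_1\cdots U_m\otimes\Omega$.

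Adjoin $t$ and an exterior variable $\epsilon$ of degree $2r-1$ and shadow $\mathbf 1$:
$$D=P[t]\otimes\Lambda[\epsilon],\qquad \partial\epsilon=U_1\cdots U_m\otimes\Omega-t.\tag{5}$$
We call the elements $[\ell,f]$ and $\epsilon[\ell,f]$ **cells**. They form a $\mathbb Z[t]$-basis of $D$.

The *depth* of $\ell$ is $d=\min_i\nu_i$. A wall is *tight* if $\nu_i=d$. The label is *balanced* if for every colour $a$ there is a tight wall with $x(i)=y(i)=a$. In that case $X(\ell)=X_d$, by (3).

A label is alive exactly when it is balanced of depth $0$. The label $\ell+\mathbf 1=(x,y,u+\mathbf 1)$ has the same tight walls as $\ell$.

### 4.1 Unbalanced labels

Define subsets of $[r]=\mathbb Z/r$ by
$$S^+=\{x(i):i\text{ tight},\ y(i)\ge x(i)\},\qquad S^-=\{x(i):i\text{ tight},\ y(i)\le x(i)\}.$$
Use the first applicable rule below, with the least possible $a\in[r]$.

1. If $a-1\in S^+$ and $a\notin S^+$, pair $f$ with $s_af$.
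2. If $a+1\in S^-$ and $a\notin S^-$, pair $f$ with $s_af$.
3. If no tight wall has $x(i)=y(i)=a$, pair $f$ with $fs_a$.

**Lemma 3.** If $\ell$ is unbalanced, this pairs off all elements of $X(\ell)$.

*Proof.* In case 1, choose a tight wall with colours $(a-1,b)$, where $b\ge a-1$. If $a=1$, read its colours $(r,r)$ as $(0,0)$. Every wall $i$ with $x(i)=a$ has $y(i)\ge b$, and it is not tight if $y(i)\ge a$. By (1), its condition follows from that of the chosen wall. The remaining conditions are invariant under $f\mapsto s_af$, by (R1). Case 2 is symmetric, using (2).

In case 3, each of $S^\pm$ is empty or all of $[r]$, and at least one is nonempty. Moreover $r\in S^+$ implies $r\in S^-$, and $1\in S^-$ implies $1\in S^+$. So both equal $[r]$.

There are therefore tight walls $i_-<i_+$ of $x$-colour $a$ with $y(i_-)<a<y(i_+)$. Since $a+1\in S^-$, monotonicity forces $y(i_+)=a+1$. Every wall of $y$-colour $a$ lies between $i_-$ and $i_+$, so it has colours $(a,a)$ and is not tight. By (3), its condition follows from that of $i_+$. The remaining conditions are invariant under $f\mapsto fs_a$. ∎

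### 4.2 Balanced labels

For $f\in X_d$, let $g$ be the shortest element of $W_0f$. It is increasing on $0<\xi<r$, and it lies in $X_d$ by (R2). Put $v_0=0$, $v_r=r$, and
$$v_a=\#\{0<\xi<r:g(\xi)<a\}\qquad(0<a<r).$$
Call $a$ *saturated* if $a\in\{0,r\}$ or $\rho_{aa}(g)=d$.

Choose the least $a$ that is unsaturated or has $v_a<a$. If there is none, choose the greatest $a$ with $v_a>a$. Pair $f$ with $s_af$. The choice depends only on $d$ and the coset $W_0f$.

**Lemma 4.** This pairs off all elements of $X_d$ except $\tau^d$, for which no $a$ is chosen.

*Proof.* Let $\sigma\in W_0$ and $0<a<r$. Then
$$\rho_{aa}(\sigma g)=\rho^+_{0a}(g)+\rho^+_{a,v_a}(\sigma)=\rho_{aa}(g)+\rho_{a,v_a}(\sigma).$$
Also $\rho_{00}(\sigma g)=\rho_{00}(g)$. Hence $\sigma g\in X_d$ if and only if
$$\rho_{a,v_a}(\sigma)\le d-\rho_{aa}(g)\qquad(0<a<r).\tag{6}$$
In addition $\rho_{00}(\sigma)=\rho_{rr}(\sigma)=0$ always holds.

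For the first kind of choice, $a-1$ is saturated and $a-1\le v_{a-1}\le v_a$. By (1), the condition at $a$ follows from the one at $a-1$. For the second kind, $a+1$ is saturated and $v_a\le v_{a+1}=a+1$. By (2), the condition at $a$ follows from the one at $a+1$. In both cases the solution set of (6) is invariant under $\sigma\mapsto s_a\sigma$.

Suppose no $a$ is chosen. Then every $a$ is saturated and $v_a=a$, so (6) forces $\sigma=1$. Also $g$ fixes every $\xi$ with $1<\xi<r-1$, and
$$g(\tfrac12)=\tfrac12-c,\qquad g(r-\tfrac12)=r-\tfrac12+c,$$
where $c\ge0$ and $c\equiv0$ or $1\pmod r$. Now $\lceil(c-1)/r\rceil=\rho_{11}(g)=d$ and $\lceil c/r\rceil=\rho_{00}(g)\le d$. Thus $c=dr$ and $g=\tau^d$. Conversely, no $a$ is chosen for $\tau^d$. ∎

### 4.3 The contraction

Match the cells of $D$ as follows.

* **Type 0:** $[\ell,f]$ with $[\ell,f']$, when $f,f'$ are paired by §4.1 or §4.2.
* **Type 1:** $\epsilon[\ell,f]$ with $\epsilon[\ell,f']$, for the same pairs.
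* **Type 2:** $[\ell+\mathbf 1,\tau^{d+1}]$ with $\epsilon[\ell,\tau^d]$, when $\ell$ is balanced of depth $d$.

The unmatched cells, called *critical*, are exactly the $[\ell,1]$ with $\ell$ alive. They are cycles, and they define an inclusion $\iota:\mathcal C[t]\to D$.

Each pair consists of a *lower* cell $c$ and an *upper* cell $c^+$ of degree one higher. The coefficient of $c$ in $\partial c^+$ is $\pm1$. For types 0 and 1, this follows from
$$\partial(T_aT_f)=T_f-T_a\,\partial T_f\tag{7}$$
and its right-handed version. For type 2, it follows from Lemmas 1 and 2.

Put $\eta c=\pm c^+$, with the sign that gives $c$ coefficient $1$ in $\partial\eta c$. Let $\eta$ vanish on all other cells, extend it $t$-linearly, and put $\Phi=1-\partial\eta$.

**Lemma 5.** There is no infinite sequence of lower cells in which each occurs in $\Phi$ of its predecessor.

*Proof.* Order pairs lexicographically by the sum of the coordinates of the shadow, then by type, then by $|g|$. Here $g$ is the coset representative for pairs coming from §4.2; for other pairs the last entry is $0$. We show that every lower cell occurring in $\Phi c$ belongs to an earlier pair than $c$.

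A cell occurring with coefficient $\pm t$ has smaller shadow. If $c$ has type 2, all remaining cells have type 0 or 1.

Let $c$ have type 0 or 1, and consider the terms coming from $T_a\partial T_f$ in (7). They have $s_a$ as a left descent. They are therefore upper cells if $\ell$ is unbalanced, or if they lie in the coset $W_0f$. The right-handed case is the same. A term in another coset has a shorter coset representative, because passing to shortest representatives preserves Bruhat order. It is not $\tau^d$, by Lemma 1.

If $c$ has type 1 and $c^+=\epsilon[\ell,f']$, there are also terms $[\ell+\mathbf 1,\tau'f']$ with $\tau'$ a root translation. We claim they have type 0. Otherwise $\ell$ is balanced of depth $d$ and $f'=\tau'^{-1}\tau^{d+1}\in X_d$. A translation moving the classes by $rb_1,\dots,rb_r$ has $\rho_{aa}=\frac12\sum|b_j|$. This forces $\tau'=\tau$ and $f'=\tau^d$, which is impossible in type 1. ∎

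By Lemma 5, $\Phi^j$ stabilizes on each element, to a map $\Phi^\infty$. Let $\pi:D\to\mathcal C[t]$ be $\Phi^\infty$ followed by projection onto the critical cells, and put $h=\sum_{j\ge0}\eta\Phi^j$.

Let $\mathrm{Up}$ be the $\mathbb Z[t]$-span of the upper cells. The triangularity just proved gives
$$D=\iota(\mathcal C[t])\oplus\mathrm{Up}\oplus\partial\,\mathrm{Up},$$
with $\partial$ injective on $\mathrm{Up}$. Since $1=\Phi^\infty+\partial h$, the map $\pi$ is projection onto the first summand. The map $h$ inverts $\partial$ on the third summand and vanishes on the other two. Hence
$$\partial h+h\partial=1-\iota\pi,\qquad \pi\iota=1,\qquad \pi\partial=0,\qquad h\iota=0,\quad \pi h=0,\quad h^2=0.$$
All these maps are $\mathcal I[t]$-bimodule maps and preserve shadow.

## 5. Planar trees and the proof of Theorem A

A **flow tree** is a planar rooted tree, oriented towards the root, with a cell on each edge. It has five kinds of vertices, each carrying a factor.

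| Vertex | Incoming cells | Outgoing cell | Factor |
|---|---|---|---|
| input leaf | none | $[a,1]$, with $a$ alive | $1$ |
| weight leaf of type $i$ | none | $[(x,x,e_i),1]$, any $x$ | $1$ |
| product | $c,c'$, in this order | $c''$, where $\bar c\,c'=\pm c''$ | that sign |
| flow | a lower cell $c$ | a cell occurring in $c-\partial\eta c$ | its coefficient, $\pm1$ or $\pm t$ |
| lift | a lower cell $c$ | $c^+$ | its coefficient in $-\eta c$ |

We impose two conditions:

* An edge enters a product vertex if and only if it leaves an input leaf or a lift vertex.
* The root edge carries a critical cell, written $[\mathrm{out}(\Gamma),1]$.

Let $\mathrm{coef}(\Gamma)=\pm t^d$ be the product of the factors. For alive labels $a_1,\dots,a_n$, define
$$\boxed{\ \mu^w_n(a_1,\dots,a_n)=\sum_\Gamma\mathrm{coef}(\Gamma)\,\mathrm{out}(\Gamma)\ }\tag{8}$$
where $\Gamma$ runs over flow trees with input leaves $a_1,\dots,a_n$ from left to right and with $w_i$ weight leaves of type $i$. Extend $t$-linearly. The sum is finite by Lemma 5, since each $\Phi c$ is a finite sum.

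### 5.1 The structure relations

Multiply families of multilinear maps into $D$ by
$$(GG')^w_n(a_1,\dots,a_n)=\sum_{l,\;w'+w''=w} G^{w'}_l(a_1,\dots,a_l)\,G'^{\,w''}_{n-l}(a_{l+1},\dots,a_n).$$
Let $Z$ be the family with $Z^{e_i}_0=U_i$ and no other components. Regard $\iota$ as a family concentrated in $(n,w)=(1,0)$. Cutting a tree at the product vertex nearest its root shows that (8) is the expansion of the recursion
$$\Theta=Z+\bar FF,\qquad F=\iota-h\Theta,\qquad\mu=\pi\Theta.\tag{9}$$
Here $F^0_0=0$, and the recursion is on $n+2|w|$.

The map $F^w_n$ has degree $n-1+2|w|$ and raises shadow by $w$, so $\mu$ has the required gradings. By degree and shadow, $\pi[\ell,1]$ is $\ell$ if $\ell$ is alive and $0$ otherwise. Thus $\mu^0_2$ is the product of $\mathcal C[t]$, and $\mu^{e_i}_0=U_i$.

Suppose an input is $1$ and $(n,w)\ne(1,0),(2,0)$. By induction, the only surviving terms of $\bar FF$ have $F^0_1(1)=1$ as one factor and an element of the image of $h$ as the other. Both $h$ and $\pi$ kill these terms. The induction starts because $h\iota=0$. This proves unitality.

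Put $E=\partial F+\Theta-F\circ\mu$. The contraction identities give
$$E=h(\partial\Theta+\Theta\circ\mu).$$
The Leibniz rule and the parity of $F^w_n$ give
$$\partial\Theta+\Theta\circ\mu=F(E-\Theta)-\overline{(E-\Theta)}\,F.$$
Since $Z$ is central, $F\Theta=\bar\Theta F$. So the right side equals $FE-\bar EF$.

Thus $E=h(FE-\bar EF)$, and induction on $n+2|w|$ gives $E=0$. Hence $\partial\Theta+\Theta\circ\mu=0$. Applying $\pi$ gives $\mu\circ\mu=0$.

### 5.2 The value on $\mathbf a$

Every proper consecutive subword of $\mathbf a$ of length at least two has a product label in $\mathcal C_0$ that has depth $0$ and is not alive. The corresponding summand of $D$ is acyclic by §4.3, so $\mu^0$ vanishes on these subwords.

The equation $E=0$ now says that the elements $F_{ij}=F^0_{j-i}(a_{i+1},\dots,a_j)$, for $(i,j)\ne(0,2r)$, form a Massey defining system:
$$\partial F_{ij}+\sum_{i<l<j}\bar F_{il}F_{lj}=0.$$
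Moreover $\mu^0_{2r}(\mathbf a)=\pi\big(\sum_l\bar F_{0l}F_{l,2r}\big)$.

Any defining system in the same summands gives a homologous final cycle. Indeed, at a shortest entry where two systems differ, they differ by a boundary $\partial y$. Adding $\partial y$ to $F_{ij}$ is compensated by adding $\pm F_{i'i}\,y$ to $F_{i'j}$ for $i'<i$, and $\pm yF_{jj'}$ to $F_{ij'}$ for $j'>j$. This changes the final cycle by a boundary.

We now give a convenient system. Put $x^{(s)}(i)=i$ for $i\le s$, and $x^{(s)}(i)=\min(i-1,r)$ for $i>s$. The cut points of $\mathbf a$ before $U_1$ carry the states $x^{(r)},\dots,x^{(1)}$; call them left cuts $r,\dots,1$. Call the later cut points right cuts $1,\dots,r+1$; they carry $x^{(1)},\dots,x^{(r)},x^{(r)}$. Suppressing labels, take the following entries.

| Subword | Entry |
|---|---|
| left $q$ to left $p$ | $A_{qp}$ |
| right $p$ to right $q$ | $B_{pq}$ |
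| left $p$ to right $q\le r$ | $A_{p0}B_{0q}$ |
| left $p<r$ to right $r+1$ | $A_{p,-1}\,\omega'$ |

To see that these lie in $P$, we use three observations.

* If $s_j$ does not occur in a word, then $\rho_{jj}=0$.
* An increasing consecutive word of length less than $r$ moves no point left by more than $1$, so $\rho_{j,j-1}=0$ for all $j$.
* A decreasing consecutive word of length less than $r$ moves no point right by more than $1$, so $\rho_{j-1,j}=0$ for all $j$.

These verify the first two rows. When $q=r+1$ one also needs $\rho_{rr}\le1$, which follows from (3). The same check covers $A_{p0}$ and $B_{0q}$ with the auxiliary colouring $x^{(0)}$, so (R1) gives the third row.

In the last row we need $\rho_{ii}\le1$ for $0\le i\le p$, and $\rho_{i-1,i}=0$ for $p<i\le r$. Each term has the form $gg'$, where $g=s_0\cdots s_{p-1}$ and $g'$ is decreasing. Thus $\rho^+_{ab}(gg')\le\rho^+_{a,b-1}(g)$. Both conditions follow, since $\rho^+_{i,i-1}(g)=1$ for all $i$ and $\rho_{i-1,i-1}(g)=0$ for $p<i\le r$.

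The defining equations for the first three rows follow from (4) and the Leibniz rule. For the subword from left $p$ to right $r+1$, the sum over intermediate cuts is
$$\sum_{0<l<p}\bar A_{pl}A_{l,-1}\omega'+\sum_{l=1}^r\bar A_{p0}\bar B_{0l}B_{l,r+1}=\Big(\sum_{0\le l<p}\bar A_{pl}A_{l,-1}\Big)\omega'.$$
For $p<r$ this equals $-\partial(A_{p,-1}\omega')$, as required. For $p=r$ it equals $\omega\omega'=\Omega$, with label of shadow $\mathbf 1$. Since $\pi\partial=0$, equation (5) gives $\mu^0_{2r}(\mathbf a)=tI_*$. This proves Theorem A. ∎

**Example.** In $\mathcal C(4,2)$ we have $\Omega=-(T_1T_2+T_2T_1)$. At the state $x=(1,1,1,2)$, the recursion gives $F^{e_4}_0=-T_2$ and $F^0_2(U_1,U_2U_3)=-T_1$. Also $F_1^{e_4}$ vanishes on both inputs. Hence $\mu_2^{e_4}(I_xU_1,U_2U_3)=tI_x$.

## 6. Classification

Now work over any commutative ring $\Bbbk$. For a shadow-graded bimodule $M$, let $HH^n(M)_\lambda$ be the Hochschild cohomology of $\mathcal C$ with coefficients in $M$, computed with normalized $\mathcal I$-bilinear cochains that raise shadow by $\lambda$. All Hom and Ext groups below are graded in the same way. Put
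$$n(d,w)=(2r-2)d+2-2|w|.$$

**Proposition 6.** Let $(d,w)\in\mathbb N\times\mathbb N^m$ be nonzero. Then $HH^{n(d,w)}(\mathcal C)_{w-d\mathbf 1}=0$ unless $(d,w)$ is $(0,e_i)$ or $(1,0)$. Moreover $HH^0(\mathcal C)_{e_i}=\Bbbk U_i$, and evaluation on $\mathbf a$ defines an injection $HH^{2r}(\mathcal C)_{-\mathbf 1}\to\Bbbk I_*$.

### 6.1 A filtration of the coefficients

The following filtration is in the spirit of the affine highest weight structures of [LLM].

For an alive label $(x,y,u)$, let $z_j$ be the first wall of colour $j$ at which $u$ vanishes. Multiplication on either side can only increase each $z_j$. Filtering by $\sum z_j$ gives a finite bimodule filtration of $\mathcal C$, with subquotients $\mathcal C_z$ indexed by $z=(z_1<\dots<z_r)$. For $z^0=(1,\dots,r)$, the bimodule $\mathcal C_{z^0}$ is a quotient of $\mathcal C$.

Fix $z$. Put $Y=[m]\setminus z$, which is nonempty, and $\mathcal R=\Bbbk[U_i:i\in Y]$. Call $x$ a *$z$-state* if $x(z_j)=j$ for all $j$, and then set $\beta(x)_i=\frac12[i<z_{x(i)}]$. A basis of $\mathcal C_z$ consists of the labels
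$$(x,y,u),\qquad x,y\text{ both $z$-states},\qquad u\in\beta(x)+\beta(y)+\mathbb N^Y.$$

Let $x_0$ be the $z$-state in which $z_j$ is the last wall of colour $j$ for each $j<r$. Define two right modules:

* $\Delta=I_{x_0}\mathcal C_z$;
* $\nabla$ is the quotient of $I_{x_0}\mathcal C$ with basis the labels whose shadow vanishes on $z$.

If $x$ is a $z$-state, $\nabla I_x$ is free of rank one over $\mathcal R$, with generator of shadow $\delta(x_0,x)=\beta(x_0)-\beta(x)$. Otherwise $\nabla I_x=0$. Comparing generators shows that multiplication gives a graded bimodule isomorphism
$$\mathcal C_z\cong\mathrm{Hom}_{\mathcal R}(\nabla,\Delta).$$

Since $\nabla$ is $\mathcal R$-free, this bimodule has a finite coresolution: the Koszul complex of the operators $[U_i,-]$, for $i\in Y$, on $\mathrm{Hom}_\Bbbk(\nabla,\Delta)$. The Hochschild cohomology of $\mathrm{Hom}_\Bbbk(\nabla,\Delta)$ is $\mathrm{Ext}_{\mathcal C}(\nabla,\Delta)$. We obtain a spectral sequence
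$$\bigoplus_{G\subset Y}\mathrm{Ext}_{\mathcal C}^{\,n-|G|}(\nabla,\Delta)_{\lambda+1_G}\ \Longrightarrow\ HH^n(\mathcal C_z)_\lambda.\tag{10}$$

### 6.2 A projective resolution of $\nabla$

For nonempty sets $J_j\subset x^{-1}(j)$, let $M(x;J_1,\dots,J_r)$ be the quotient of $I_x\mathcal C$ with basis the labels whose shadow has a zero in each $J_j$. Thus $\nabla=M(x_0;\{z_1\},\dots,\{z_r\})$. If each $J_j$ is a whole colour class, then $M=I_x\mathcal C$.

Let $J',J''$ be disjoint nonempty intervals of colour $j$. In each case listed below there is an exact sequence
$$0\to M(x';\dots,J'',\dots)\xrightarrow{\ (x,x',b)\,\cdot\ }M(x;\dots,J'\cup J'',\dots)\to M(x;\dots,J',\dots)\to0.\tag{11}$$

* **(R)** $j<r$ and $J'$ is a final segment of $x^{-1}(j)$. Here $x'$ recolours $J'$ with $j+1$, and $b=\frac12 1_{J'}$.
* **(L)** $j>1$ and $J'$ is an initial segment of $x^{-1}(j)$. Here $x'$ recolours $J'$ with $j-1$, and $b=\frac12 1_{J'}$.
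* **(U)** Either $j=r$ and $J''$ lies to the left of $J'$, or $j=1$ and $J''$ lies to the right of $J'$. Here $x'=x$ and $b=1_{J'}$.

To prove exactness, note that the kernel of the surjection is spanned by those basis labels $(x,y,u)$ for which $u$ is positive on $J'$. Such a $u$ has a zero in $J''$, and $y=j$ at that zero. Monotonicity gives $y\ge j$, $y\le j$, or $y=j$ on $J'$ in the three cases, respectively. Hence $u-b\in\delta(x',y)+\mathbb N^m$. So multiplication by $(x,x',b)$ is a bijection from the basis of the left module onto these labels.

Given resolutions of the first two modules in (11), the mapping cone resolves the third. Starting from $\nabla$, apply (R) for $j=1,\dots,r-1$ in turn, and then (U) for $j=r$. At each step take $J'=\{z_j\}$, and let $J''$ consist of all earlier walls of the current colour $j$. Skip the step if $J''$ is empty.

The resulting modules are indexed by the set $Q\subset[r]$ of steps at which the kernel is taken. The numbers $g_j=z_j-[j\in Q]$ satisfy $0<g_1<\dots<g_r$. Put $g_0=0$, $g_{r+1}=m$ and $K_j=(g_j,g_{j+1}]$. For $1\le s\le r$, let $y^{(s)}$ be the state with colour classes
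$$K_0,\ \dots,\ K_{s-2},\ K_{s-1}\cup K_s,\ K_{s+1},\ \dots,\ K_r.$$
The module indexed by $Q$ is $M(y^{(r)};K_0,\dots,K_{r-1})$. It is shifted by $|Q|$ in homological degree, and in shadow by
$$\theta=\tfrac12\sum_{j\in Q,\ j<r}e_{z_j}+[r\in Q]\,e_{z_r}.$$

If $K_r=\emptyset$, this module is projective. Otherwise apply successively (L) with $J'=K_{r-1},\dots,K_1$, then (U) with $J'=K_0$, then (R) with $J'=K_1,\dots,K_{r-1}$, and finally (U) with $J'=K_r$. At each step let $J''$ be the rest of the colour class. Every middle module is projective, and the last kernel is the original module shifted by $\mathbf 1$. This gives a $2r$-periodic resolution.

Thus $\nabla$ has a resolution by projectives $I_{y^{(s)}}\mathcal C$, with generators of two kinds, indexed by $Q$, $s$ and $q\ge0$.

| Kind | Homological degree | Shadow $b$ |
|---|---|---|
| first | $\lvert Q\rvert+2rq+r-s$ | $\theta+q\mathbf 1+\frac12 1_{(g_s,g_r]}$ |
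| second | $\lvert Q\rvert+2rq+r-1+s$ | $\theta+q\mathbf 1+\frac12 1_{(g_s,g_r]}+1_{[1,g_s]}$ |

If $K_r=\emptyset$, only the first kind with $q=0$ and $s=r$ occurs.

**Lemma 7.** Suppose $\mathrm{Ext}^n_{\mathcal C}(\nabla,\Delta)_\lambda\ne0$.

(a) We have $n=-2\sum_j\lambda_{z_j}$.

(b) If also $\lambda\ge-\mathbf 1$ and $\lambda_i=-1$ for all $i\in Y$, then $z=z^0$ and $\lambda=-\mathbf 1$.

*Proof.* Apply $\mathrm{Hom}_{\mathcal C}(-,\Delta)$ to the resolution. The result is a complex of free $\mathcal R$-modules. A generator contributes only if $y^{(s)}$ is a $z$-state. Since $z_j$ lies in $K_j$ for $j\in Q$ and in $K_{j-1}$ otherwise, this means
$$Q=\{s+1,\dots,r\}\quad\text{or}\quad Q=\{s,\dots,r\}.$$

Shadows in $\Delta$ vanish on $z$, so a contributing generator has $b_{z_j}=-\lambda_{z_j}$. Put $\Sigma=\sum_jb_{z_j}$. The table gives:

* for the first kind, $b_{z_j}=q+[j\in Q]$, and the degree is $2\Sigma-[s\in Q]$;
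* for the second kind, $b_{z_j}=q+1$, and the degree is $2\Sigma-[s\notin Q]$.

The complex therefore splits, according to $\Sigma$, into two-term complexes of free $\mathcal R$-modules in degrees $2\Sigma-1$ and $2\Sigma$. In particular, its odd cohomology is a submodule of a free $\mathcal R$-module.

The element $U_Y=\prod_{i\in Y}U_i$ kills the kernel of $I_{x_0}\mathcal C\to\nabla$. Indeed, a label that is positive at $z_j$ becomes positive on all of colour $j$ after multiplication by $U_Y$. So multiplication by $U_Y$ on $\nabla$ factors through a projective module, and $U_Y$ kills $\mathrm{Ext}^{>0}$. As $U_Y$ is a non-zero-divisor in $\mathcal R$, the odd cohomology vanishes. This proves (a).

For (b), let $i\in Y$. The $i$-th shadow coordinate in $\Delta I_{y^{(s)}}$ is at least $\beta(x_0)_i+\beta(y^{(s)})_i$. This is at least $1$, $\frac12$ or $0$ according as $i<z_s$, $z_s<i<z_r$ or $i>z_r$. Subtracting $b_i$ gives
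$$\lambda_i\ge-q+[i<z_s]\quad\text{(first kind)},\qquad\lambda_i\ge-q\quad\text{(second kind)}.$$
Since $Y\ne\emptyset$, the hypothesis forces $q\ge1$. Then $b_{z_j}\le1$ forces the first kind, with $q=1$ and $Q=\emptyset$, so $s=r$. The first inequality now shows that no $i\in Y$ is less than $z_r$. Hence $z=z^0$ and $\lambda=-\mathbf 1$. ∎

### 6.3 Proof of Proposition 6

First let $d\ge1$, $n=n(d,w)$ and $\lambda=w-d\mathbf 1$. By Lemma 7(a), a nonzero term in (10) requires $n-|G|=2rd-2\sum_jw_{z_j}$. Equivalently,
$$2=2d+2\sum_{i\in Y}w_i+|G|.$$
So $d=1$, $G=\emptyset$, and $w$ vanishes on $Y$. By Lemma 7(b), $z=z^0$ and $w=0$. This proves the vanishing for $d\ge1$. It also shows that both natural maps
$$HH^{2r}(\mathcal C)_{-\mathbf 1}\to HH^{2r}(\mathcal C_{z^0})_{-\mathbf 1}\to\mathrm{Ext}^{2r}_{\mathcal C}(\nabla,\Delta)_{-\mathbf 1}$$
are injective.

For $z=z^0$, only $Q=\emptyset$ occurs. The maps in the resolution are then left multiplication by the entries $a_1,a_2,\dots$ of $\mathbf a$, repeated periodically. The element $a_1$ kills the generator of $\nabla$, and $a_ja_{j+1}=0$. So sending the $j$-th generator to $\pm1\otimes a_1\otimes\dots\otimes a_j\otimes1$ gives a comparison map to the bar resolution of $\nabla$. A Hochschild cocycle vanishing on $\mathbf a$ therefore has zero image in Ext, and is a coboundary.

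Conversely, coboundaries of shadow $-\mathbf 1$ vanish on $\mathbf a$. Consecutive entries have product zero, and a cochain of shadow $-\mathbf 1$ vanishes on every proper subword.

If $d=0$, then $n(0,w)<0$ unless $w=e_i$. A central element of shadow $e_i$ has the form $\sum c_xU_iI_x$, summed over the states that are $z$-states for some $z\not\ni i$. If $x,y$ are $z$-states for the same such $z$, commuting with $(x,y,\delta(x,y))$ gives $c_x=c_y$.

If two $r$-subsets of $[m]\setminus\{i\}$ differ by moving one element to an adjacent position of that ordered set, they admit a common state. Such moves connect all $r$-subsets. So all the $c_x$ are equal. ∎

### 6.4 Proof of Theorem B

Let $\mu^{d,w}$ be the coefficient of $t^d$ in the operations of weight $w$, restricted to inputs in $\mathcal C$. By the gradings, it is a cochain of arity $n(d,w)$ and shadow $w-d\mathbf 1$. The cochain $\mu^{0,0}$ is the product, and all others are normalized. The structure relations read
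$$\sum_{(d',w')+(d'',w'')=(d,w)}\mu^{d',w'}\circ\mu^{d'',w''}=0.\tag{12}$$
The terms involving $\mu^{0,0}$ form the Hochschild differential of $\mu^{d,w}$, up to sign. Call $d+|w|$ the *order*.

**Invariance.** The components of order one are cocycles, and an isomorphism changes them by coboundaries. By Proposition 6, the constants $c_i$ and $\kappa$ exist and are isomorphism invariants.

**Existence.** Take the structure of Theorem A over $\Bbbk$, and multiply $\mu^{d,w}$ by $\kappa^d\prod_ic_i^{w_i}$. This preserves (12) and gives the prescribed constants.

**Uniqueness.** Let $\mu$ and $\mu'$ have the same constants, and suppose they agree in orders less than $j\ge1$. By (12), their differences in order $j$ are cocycles. By Proposition 6 these are coboundaries; for $j=1$ this uses the equality of the constants. Choose normalized primitives $\varphi^{d,w}$, of arity $n(d,w)-1$ and shadow $w-d\mathbf 1$. These arities are odd, so no primitive has arity zero.

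Transport $\mu$ along the formal change of coordinates whose components are the identity and the maps $\pm t^d\varphi^{d,w}$. This preserves the gradings and strict unitality. It leaves lower orders unchanged and makes the two structures agree in order $j$.

Repeat for $j=1,2,\dots$. Each component $(n,w)$ of the composite involves a single power of $t$, by degree, so it stabilizes after finitely many steps. The limit is an isomorphism from $\mu$ to $\mu'$. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[BK] R. Bocklandt and J. van de Kreeke, *Deformations of gentle $A_\infty$-algebras*, arXiv:2304.10223.

[K1] I. Khan, *Koszul dual $\mathcal A_\infty$ algebras for star-shaped diagrams, Part 1*, arXiv:2408.01564.

[K2] I. Khan, *Bordered algebras and the wrapped Fukaya category*, arXiv:2501.06310.

[KS] M. Kontsevich and Y. Soibelman, *Homological mirror symmetry and torus fibrations*, in *Symplectic Geometry and Mirror Symmetry*, World Scientific, 2001.

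[LLM] A. Lauda, A. Licata and A. Manion, *Strands algebras and the affine highest weight property for equivariant hypertoric categories*, arXiv:2107.06480.

[LOT] R. Lipshitz, P. Ozsváth and D. Thurston, *A bordered $HF^-$ algebra for the torus*, arXiv:2108.12488.

[MR] A. Manion and R. Rouquier, *Higher representations and cornered Heegaard Floer homology*, arXiv:2009.09627.

[OS1] P. Ozsváth and Z. Szabó, *Kauffman states, bordered algebras, and a bigraded knot invariant*, Adv. Math. 328 (2018).

[OS2] P. Ozsváth and Z. Szabó, *The pong algebra*, arXiv:2212.11885.

[OS3] P. Ozsváth and Z. Szabó, *The pong algebra and the wrapped Fukaya category*, arXiv:2212.14420.

[OS4] P. Ozsváth and Z. Szabó, *Planar graphs deformations of bordered knot algebras*, arXiv:2311.07503.

[S] E. Sköldberg, *Morse theory from an algebraic viewpoint*, Trans. Amer. Math. Soc. 358 (2006).
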